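# Hadamard Tail in Black Hole Spacetimes from Initial Data on the Light Cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waves on a curved spacetime leave a tail inside the light cone. Aruquipa and Casals computed this Hadamard tail numerically from Characteristic Initial Data in the toy model $\mathbb M_2\times\mathbb S^2$, leaving black holes open. We solve the problem, for any field mass and coupling, in a class of static spherically-symmetric spacetimes that includes Schwarzschild. The tail is written as a series whose coefficients come from regular $(1+1)$-dimensional characteristic problems with constant data. We prove that it converges geometrically everywhere between the direct light cone and the first light-crossing. The same coefficients give the retarded Green function at all later times, away from null geodesics. In $\mathbb M_2\times\mathbb S^2$ the tail reduces to one integral of elementary functions, and we find the exact radius of convergence of its Hadamard series. For general analytic spacetimes, including Kerr, we give a convergent resummation of the Hadamard series.

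## I. Introduction

A point disturbance in a curved spacetime is felt inside its light cone as well as on it. The interior part, or tail, carries the history dependence of the self-force [1] and contributes to signalling between quantum particle detectors [2]. Near the source it is described by the biscalar $V(x,x')$ in the Hadamard form of the retarded Green function [3,4]. This biscalar solves the homogeneous wave equation with Characteristic Initial Data (CID) on the light cone.

Closed forms for $V$ are known in flat and some conformally-flat spacetimes. Aruquipa and Casals [5] went further by evolving CID in Plebański-Hacyan spacetime (PH), $\mathbb M_2\times\mathbb S^2$, where null geodesics refocus. Their better scheme has global error $\mathcal O(h^2)$ on a grid of $\mathcal O(h^{-2})$ points, and they gave results for five values of the coupling. They left Schwarzschild and Kerr for future work. They also noted that the Hadamard series for $V$ is not guaranteed to converge in the whole region of interest.

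In Schwarzschild, $V$ is currently computed from coordinate expansions and Padé approximants, with no guarantee of convergence [6,7]. Individual multipoles of the Green function can be evolved very accurately from CID [8,9]. Their sum, however, converges only as a distribution, although subtracting the direct part improves it [10]. The closest analytic work is that of Casals and Nolan [11], who expand the multipoles in Bessel functions in order to find the singularities of the Green function. Their expansion is known to converge locally, and its global convergence is stated there as a conjecture.

In this paper we obtain four results.

1. In Schwarzschild and related spacetimes, we give a CID scheme for $V$ with a proved geometric error bound, uniform up to the light cone and coincidence [Eqs. (23) and (25)]. Its characteristic evolution has a cost polynomial in the number of correct digits.
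2. The same scheme gives the full retarded Green function beyond the first light-crossing, again with geometric convergence [Eq. (27)].
3. In PH we solve the problem of Ref. [5] exactly, for all masses and couplings [Eq. (30)]. We also show that the Hadamard series converges in the whole region considered there.
4. In any analytic globally hyperbolic spacetime, we give a convergent resummation of the Hadamard series on every causal diamond contained in a normal neighbourhood [Eq. (32)].

We use the conformal $2+2$ splitting of Refs. [11,12] and Hadamard's method of descent [3]. Expanding an integral kernel in orthogonal polynomials, with coefficients fixed by a power series in the spectral parameter, is an idea that Kravchenko, Navarro and Torba developed for ordinary differential equations [13]. All results below are analytical, and no numerical computation is reported.

Sec. II introduces the Hadamard form and our class of spacetimes. Sec. III derives the scheme, proves its convergence and gives the results for $V$. Sec. IV is a short discussion. Apps. A and B prove two auxiliary facts, and App. C bounds the discretization error. We work in geometric units.

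## II. Wave equation, Hadamard form and tail

### A. A general spacetime

The retarded Green function of a scalar field with mass $m$ and coupling $\xi$ obeys

$$(\Box-m^2-\xi R)\,G_{\rm ret}(x,x')=-4\pi\delta_4(x,x').\tag{1}$$

For $x$ near $x'$ it has the Hadamard form

$$G_{\rm ret}=\left[U\delta(\sigma)+V\theta(-\sigma)\right]\theta_+,\tag{2}$$

where $\sigma$ is the world function and $\theta_+$ restricts to the future of $x'$. The Hadamard series for the tail is

$$\sum_{n\ge0}\nu_n(x,x')\,\sigma^n.\tag{3}$$

We need these notions in other dimensions too. Let $X$ be a real-analytic, globally hyperbolic spacetime with base point $p'$ and world function $\sigma_X$. Let $L=\Box_X-q$ with $q$ analytic. A normal neighbourhood of $p'$ is the diffeomorphic image of an open star-shaped set under the exponential map. We call $D=J^+(p')\cap J^-(p_0)$ a *normal diamond* if it lies in such a neighbourhood.

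In normal coordinates $Y$, the Hadamard coefficients of $L$ are the square root $U_0$ of the van Vleck determinant and

$$U_k(Y)=U_0(Y)\int_0^1\tau^{k-1}\,\frac{LU_{k-1}}{U_0}(\tau Y)\,d\tau,\qquad k\ge1.\tag{4}$$

Our main tool is to add flat dimensions to $X$. The following is proved in App. A.

**Lemma.** *Let $E$ be the retarded solution of $(L+\nabla_z^2)E=-\delta$ on $X\times\mathbb R^j$, $j\geq0$, with source at $(p',0)$. Put $d=\dim X+j$ and $\omega=-2\sigma_X-|z|^2$. Over a neighbourhood of any normal diamond $D$, the distribution $E$ is analytic inside the future light cone, where $\omega>0$. Moreover, there is an $\varepsilon_0>0$ such that, for $\omega<\varepsilon_0$,*

$$E=\frac{\pi^{1-d/2}}{2}\sum_{k\ge0}\frac{U_k\;\omega_+^{\,k+1-d/2}}{4^k\,\Gamma(k+2-d/2)}.\tag{5}$$

*The power series in $\omega$ converges uniformly for $|\omega|<\varepsilon_0$ and $p$ in a complex neighbourhood of $D$.*

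The powers of $\omega_+$ are Riesz distributions supported in the future cone [14]. For $\dim X=4$ and $j=0$ we have $G_{\rm ret}=4\pi E$, so that $\nu_n=(-1/2)^nU_{n+1}/(2\,n!)$.

### B. Static spherically-symmetric spacetimes

Consider

$$ds^2=r(y)^2\left[a(y)(-dt^2+dy^2)+d\Omega^2\right],\qquad (t,y)\in\mathbb R^2,\tag{6}$$

with $r$ and $a$ positive and analytic. PH has $r=a=1$. The Schwarzschild exterior has $y=r_*$ and $a=(1-2M/r)/r^2$.

Let $\mathcal M_2$ be the plane with metric $a(-dt^2+dy^2)$, with points $p=(t,y)$ and d'Alembertian $\Box_2$. Then

$$\Box-m^2-\xi R=r^{-3}\left(\Box_2+\Box_{\mathbb S^2}-\tfrac14-q\right)r,\qquad q\equiv\frac{\partial_y^2r}{ar}+r^2(m^2+\xi R)-\frac14.\tag{7}$$

In PH, $q=\zeta-1/4$ with $\zeta\equiv m^2+2\xi$. In Schwarzschild, $q=2M/r+m^2r^2-1/4$. We only use that $q(y)$ is analytic, so the Regge-Wheeler operators of Ref. [7] are covered as well.

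Our one geometric assumption is that *timelike geodesics of $\mathcal M_2$ have no conjugate points*. App. B shows that every diamond of $\mathcal M_2$ is then normal. It also verifies the assumption for PH, Schwarzschild, and the static regions of Schwarzschild-de Sitter and Nariai.

Let $\eta\ge0$ be the proper time in $\mathcal M_2$ from $p'$ to $p$, and let $\gamma\in[0,\pi]$ be the angular separation. Null geodesics from $x'$ lie at $\eta=2\pi n\pm\gamma$. The region from the direct light cone up to the first light-crossing is

$$\mathcal N:\qquad \gamma\le\eta<2\pi-\gamma.\tag{8}$$

In PH this is exactly the region covered by the grid of Ref. [5]. On $\mathcal N$ we write $V$ for the part of $G_{\rm ret}$ inside the cone. By Eq. (2), it is the Hadamard tail on every normal diamond.

Finally, put $u\equiv(t-t')-(y-y')$, $v\equiv(t-t')+(y-y')$ and $\lambda\equiv\ell+1/2$. The multipole expansion is

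$$G_{\rm ret}=\frac{\hat G}{rr'},\qquad \hat G=\theta(u)\theta(v)\sum_{\ell\ge0}\lambda\,P_\ell(\cos\gamma)\,g_\lambda(p),\tag{9}$$

where $r'\equiv r(y')$ and

$$\left(4\partial_u\partial_v+aq+\lambda^2a\right)g_\lambda=0,\qquad g_\lambda|_{uv=0}=1.\tag{10}$$

Here $\frac12\theta(u)\theta(v)g_\lambda$ is the retarded fundamental solution of $\Box_2-q-\lambda^2$. Eq. (10) makes sense for all complex $\lambda$.

## III. Solving the characteristic initial value problem for the Hadamard tail

We first sum Eq. (9) exactly, in terms of a function that is analytic on and inside a three-dimensional light cone. We then compute that function from CID. The last subsection collects the results for $V$.

### A. Reduction to a problem without caustics

Apply the Lemma with $X=\mathcal M_2$ and $j=1$, and call the extra coordinate $s$. It gives

$$E=\frac{W(p,s)}{2\pi\sqrt{\eta^2-s^2}}\,\theta(\eta-|s|),\qquad W=\sum_{k\geq0}\frac{k!\,U_k}{(2k)!}(\eta^2-s^2)^k\ \ \text{near }|s|=\eta.\tag{11}$$

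Thus $W$ is even in $s$ and analytic on a neighbourhood of $\{p\in D,\ |s|\le\eta\}$, for every diamond $D$. From now until Sec. III C 3, the $U_k$ are those of $\Box_2-q$.

The Fourier transform of $E$ in $s$ is the retarded fundamental solution of $\Box_2-q-\lambda^2$. By uniqueness of that solution,

$$g_\lambda=\int_0^\eta K(s)\cos\lambda s\,ds,\qquad K(s)\equiv\frac2\pi\frac{W(p,s)}{\sqrt{\eta^2-s^2}}.\tag{12}$$

The multipole number now appears only in the cosine. To sum over it, put $c\equiv\cos\gamma$ and use the classical integral (Eq. 18.17.46 of Ref. [15])

$$\int_{-1}^1S(s,c)P_\ell(c)\,dc=\frac{\sin\lambda s}{\lambda},\qquad S\equiv\operatorname{sgn}\!\left(\sin\frac s2\right)\frac{\theta(c-\cos s)}{\sqrt{2(c-\cos s)}}.\tag{13}$$

Let $\phi(c)=\sum\phi_\ell P_\ell(c)$ be a smooth test function, so that the $\phi_\ell$ decay rapidly. Eqs. (9), (12) and (13) give

$$\int_{-1}^1\hat G\phi\,dc=\sum_\ell\phi_\ell g_\lambda=\int_0^\eta K(s)\,\frac{dA}{ds}\,ds,\qquad A(s)\equiv\int_{-1}^1S\phi\,dc.\tag{14}$$

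Shifting the integration variable in $A$ to $c-\cos s$ before differentiating, we find

$$\frac{dA}{ds}=\sin s\left[\phi(1)S(s,1)-\int_{-1}^1S\,\frac{d\phi}{dc}\,dc\right].$$

Since $K$ is integrable and $\int|S|\,dc\le2$, we may exchange the integrals. Eq. (14) then equals $\phi(1)\tilde H(1)-\int\tilde H\,(d\phi/dc)\,dc$, with $\tilde H$ defined below. The first term cancels the boundary term at $c=1$ upon integration by parts. Hence, as a distribution for $\gamma<\pi$ and at all times,

$$\hat G=\frac{\partial\tilde H}{\partial c},\qquad \tilde H\equiv\int_0^\eta K(s)\,S(s,c)\sin s\,ds.\tag{15}$$

For $\eta<2\pi-\gamma$ the integrand is supported in $\gamma<s<\eta$, so $\tilde H=\theta(\eta-\gamma)H$. A change of variable removes both square-root singularities:

$$H=\frac2\pi\int_0^{\pi/2}W(p,s)\,\Psi(s,\gamma)\,d\alpha,\qquad s^2=\gamma^2\cos^2\alpha+\eta^2\sin^2\alpha.\tag{16}$$

Here, with $\operatorname{sinc}z\equiv\sin z/z$,

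$$\Psi\equiv\operatorname{sinc}s\left[\operatorname{sinc}\frac{s+\gamma}2\,\operatorname{sinc}\frac{s-\gamma}2\right]^{-1/2}.\tag{17}$$

The bracket equals $2(\cos\gamma-\cos s)/(s^2-\gamma^2)$. It is entire in $s^2$ and $\gamma^2$, and positive for $\gamma\le s<2\pi-\gamma$.

In Eq. (15), the derivative of the step function gives $U_0(\gamma/\sin\gamma)^{1/2}\delta\big((\gamma^2-\eta^2)/2\big)$. This is the known direct term [10]. The derivative of $H$ gives the tail:

$$V=\frac{\mathcal T[W]}{rr'},\qquad \mathcal T[F]\equiv-\frac{4}{\pi\operatorname{sinc}\gamma}\int_0^{\pi/2}\left[\cos^2\!\alpha\,\frac{\partial(F\Psi)}{\partial(s^2)}+F\,\frac{\partial\Psi}{\partial(\gamma^2)}\right]d\alpha.\tag{18}$$

This formula is exact, and it shows that $V$ is analytic on all of $\mathcal N$, including the cone and its vertex. The caustics enter only through the explicit function $\Psi$, which is the same for all the spacetimes (6).

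### B. The scheme

#### 1. CID scheme setup

We expand $W$ in Chebyshev polynomials,

$$W(p,s)=\sum_{k\ge0}w_k(p)\,T_{2k}(s/\eta).\tag{19}$$

The coefficients can be found without solving a three-dimensional equation. By Eq. (12), $g_\lambda$ is even and entire in $\lambda$, so we may write $g_\lambda=\sum_j(-\lambda^2)^j\Phi_j$. Eq. (10) becomes

$$\left(4\partial_u\partial_v+aq\right)\Phi_j=a\,\Phi_{j-1},\qquad \Phi_j|_{uv=0}=\delta_{j0},\qquad\Phi_{-1}\equiv0.\tag{20}$$

All these problems involve the same operator and have constant data. Unlike the equation evolved in Ref. [5], they contain no first-order derivatives and no singular coefficients.

Expanding the cosine in Eq. (12) shows that the $\Phi_j$ are moments of $W$:

$$\mu_j\equiv\frac{(2j)!}{\eta^{2j}}\,\Phi_j=\frac2\pi\int_0^1\frac{z^{2j}\,W(p,\eta z)}{\sqrt{1-z^2}}\,dz.\tag{21}$$

For $k\geq1$,

$$T_{2k}(z)=k\sum_{j=0}^k(-1)^{k-j}\frac{(k+j-1)!}{(k-j)!\,(2j)!}(2z)^{2j}.$$

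Orthogonality of the Chebyshev polynomials therefore gives

$$w_0=\Phi_0,\qquad w_k=2k\sum_{j=0}^k(-1)^{k-j}\frac{(k+j-1)!}{(k-j)!}\left(\frac4{\eta^2}\right)^{j}\Phi_j\quad(k\ge1).\tag{22}$$

Our approximation to the tail is

$$V_N\equiv\frac1{rr'}\sum_{k=0}^Nw_k(p)\,\mathcal V_k(\eta,\gamma),\qquad\mathcal V_k\equiv\mathcal T\left[T_{2k}(s/\eta)\right].\tag{23}$$

The $\mathcal V_k$ are integrals of elementary functions. They do not depend on the spacetime, mass or coupling. Thus $N+1$ evolutions in $1+1$ dimensions give $V_N$ at all angles at once.

#### 2. Convergence up to the light cone

Fix a diamond $D$ of $\mathcal M_2$. By analyticity and compactness there are $\delta_D,C_0>0$ with the following property. For every $p\in D$, the function $W(p,\cdot)$ is holomorphic and bounded by $C_0$ within distance $\delta_D$ of $[-\eta,\eta]$.

The ellipse with foci $\pm1$ and semi-axes adding up to $\rho$ lies within distance $(\rho-\rho^{-1})/2$ of $[-1,1]$. A function that is holomorphic and bounded by $C_0$ inside it has $n$-th Chebyshev coefficient at most $2C_0\rho^{-n}$ (Theorem 8.1 of Ref. [16]). Hence

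$$|w_k|\le2C_0\,\rho^{-2k},\qquad\rho\equiv\frac{\delta_D}\eta+\sqrt{1+\frac{\delta_D^2}{\eta^2}}.\tag{24}$$

Since $\eta$ is bounded on $D$, the ratio $\rho$ is bounded below by a constant greater than one.

On a compact subset of $\mathcal N$, the functions $1/\operatorname{sinc}\gamma$, $\Psi$ and the derivatives of $\Psi$ are bounded. So $|\mathcal T[F]|\le C\sup\left(|F|+|\partial F/\partial(s^2)|\right)$. From $T_{2k}(z)=T_k(2z^2-1)$ and $|dT_k/dz|\le k^2$ on $[-1,1]$, we get $|\mathcal V_k|\le C(1+k^2/\eta^2)$.

We may therefore apply $\mathcal T$ to Eq. (19) term by term. Summing over $k>N$ and using $\rho\eta>2\delta_D$ to absorb the factor $\eta^{-2}$, we obtain

$$\boxed{\,|V-V_N|\le C\,(N+1)^2\,\rho^{-2N}.\,}\tag{25}$$

This holds for all points with $\eta>0$ in any compact subset of $\mathcal N$ lying over $D$, with one constant $C$. The subset may include the light cone and its vertex. As coincidence is approached the rate improves, since $\rho^{-1}<\eta/(2\delta_D)$.

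#### 3. Convergence beyond the first light-crossing

Inserting Eq. (19) into Eq. (12) gives

$$g_\lambda=\sum_{k\geq0}(-1)^kw_k\,J_{2k}(\lambda\eta).$$

By Eq. (24), this Bessel series converges throughout the causal future of $p'$, uniformly in real $\lambda$. It differs from the series of Ref. [11], and it needs no conjecture.

Now take any point with $\eta>\gamma$ that is not null-connected to $x'$, so that $\cos\eta\ne c$. Choose a smooth even cutoff $\chi(s)$, supported in $(-\eta,\eta)$ and equal to one near every solution of $\cos s=c$ in that interval. The same $\chi$ works for all nearby points, and $S$ is smooth on the support of $1-\chi$ in $[0,\eta]$. Splitting $K$ in Eq. (14) gives

$$\hat G=\sum_\ell\lambda P_\ell(c)\int_0^\eta\chi K\cos\lambda s\,ds+\int_0^\eta(1-\chi)\,K\,\partial_sS\,ds\equiv\mathcal G[W].\tag{26}$$

The function $\chi K$ is smooth, even and compactly supported. Three integrations by parts bound its cosine transform by $C\lambda^{-3}\|W\|_{C^3}$. Since $|P_\ell|\le1$, it follows that $|\mathcal G[F]|\le C\|F\|_{C^3}$ for any smooth even $F$, locally uniformly in the point.

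Put $\mathcal G_k\equiv\mathcal G[T_{2k}(s/\eta)]$. These functions are again universal, and they equal $\mathcal V_k$ inside $\mathcal N$. Markov's inequality gives $\|T_{2k}\|_{C^3}=\mathcal O(k^6)$, so

$$\boxed{\,\Big|G_{\rm ret}-\frac1{rr'}\sum_{k=0}^Nw_k\,\mathcal G_k\Big|\le C\,(N+1)^6\,\rho^{-2N}.\,}\tag{27}$$

The bound is uniform on compact sets that avoid the null geodesics from $x'$. Such sets may contain points with $\gamma=0$ or $\pi$. One series therefore covers both the quasilocal region and the distant past, with no matching.

#### 4. Discretization

It remains to solve Eq. (20). Replace $a$ and $aq$ by their Chebyshev approximations of degree $n$ in $y$. Then apply $n$ Picard iterations to

$$\Phi_j=\delta_{j0}+\frac14\int_0^u\!\!\int_0^v\left(a\Phi_{j-1}-aq\,\Phi_j\right)d\bar v\,d\bar u.$$

Every iterate is a polynomial of degree at most $n(n+2)$, so the integrals are exact.

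App. C shows that, at a given point with $\eta>0$, taking $n$ to be a large enough fixed multiple of $N$ changes the sums in Eqs. (23) and (27) by only $\mathcal O(e^{-N})$. Apart from evaluating $\eta$ and the universal functions, the number of arithmetic operations is thus polynomial in the number of correct digits. For a second-order grid scheme it is exponential in that number.

### C. Results for $V$

#### 1. The light cone and the first light-crossing

At $\eta=\gamma$, Eq. (11) gives $W=U_0$ and $\partial W/\partial(s^2)=-U_1/2$. Eq. (18) then gives the value of the tail on the cone:

$$V|_{\eta=\gamma}=\frac1{rr'}\sqrt{\frac\gamma{\sin\gamma}}\left[\frac{U_1}2+\frac{U_0}8\left(\frac1{\gamma^2}-\frac{\cot\gamma}\gamma\right)\right].\tag{28}$$

This passes two checks.

- In PH, $U_0=1$ and $U_1=1/4-\zeta$, and we recover Eq. (17) of Ref. [5].
- In Schwarzschild, $\mathcal M_2$ has Ricci scalar $R_2=12M/r-2$. At coincidence, $U_1=R_2/6-q=-1/12-m^2r^2$, so $V(x,x)=-m^2/2$, as required.

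Flat space provides a check inside the cone. For $m=0$ and $t-t'<r+r'$ we have $g_\lambda=P_\ell(\cos\eta)$. The Mehler-Dirichlet formula gives $K=(2/\pi)[2(\cos s-\cos\eta)]^{-1/2}$, so $H=1$ and $V=0$.

We next fix $\gamma<\pi$ and let $p$ approach a point of the first light-crossing, so that $\epsilon\equiv2\pi-\gamma-\eta\to0^+$. In Eq. (26) we may keep $\chi$ fixed, and the first term stays bounded. In the second term put $b=\eta-s$. Up to relative errors $\mathcal O(\epsilon+b)$,

$$K\simeq\frac2\pi\frac{U_0}{\sqrt{2\eta b}},\qquad\partial_sS\simeq\begin{cases}(\sin\gamma)^{-1/2}\,[2(\epsilon+b)]^{-3/2},&\gamma>0,\\ (\epsilon+b)^{-2},&\gamma=0.\end{cases}$$

Rescale $b$ by $\epsilon$ and use dominated convergence. With $\int_0^\infty b^{-1/2}(1+b)^{-3/2}db=2$ and $\int_0^\infty b^{-1/2}(1+b)^{-2}db=\pi/2$, we get

$$V\sim\frac{U_0}{\pi rr'\sqrt{\eta\sin\gamma}}\,\frac1\epsilon\quad(\gamma>0),\qquad V\sim\frac{U_0}{2\sqrt\pi\,rr'}\,\frac1{\epsilon^{3/2}}\quad(\gamma=0).\tag{29}$$

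These are the types of singularity found in Refs. [11,17]. Since $U_0>0$, the tail diverges there for every mass and coupling.

#### 2. PH spacetime

In PH, Eq. (4) gives $U_k=(-q)^k/k!$. By Eq. (11) and analyticity, $W=\cos\sqrt{q(\eta^2-s^2)}$. The exact tail on all of $\mathcal N$, for every real $\zeta$, is therefore

$$\boxed{\,V=-\frac2{\pi\sin\gamma}\,\frac\partial{\partial\gamma}\int_0^{\pi/2}\cos\!\Big(\sqrt{(\zeta-\tfrac14)(\eta^2-\gamma^2)}\,\cos\alpha\Big)\,\Psi(s,\gamma)\,d\alpha.\,}\tag{30}$$

Here $s$ is given by Eq. (16), and the derivative is taken at fixed $\eta$.

As a further check, we use

$$\ln\Psi=-\frac{s^2}8+\frac{\gamma^2}{24}-\frac{s^4}{192}+\frac{s^2\gamma^2}{480}+\frac{\gamma^4}{2880}+\dots$$

For $\zeta=1/4$ this gives $\nu_1=-7/1920$ at $\gamma=0$, which is the limit of Eq. (18) of Ref. [5].

We can now decide where the Hadamard series converges. In PH, $\sigma=(\gamma^2-\eta^2)/2$ and the $\nu_n$ depend only on $\gamma$ [17]. By the Lemma, Eq. (3) is then the Taylor series of $V$ in $\sigma$ at fixed $\gamma$.

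In the integrand of Eq. (18) we have $s^2=\gamma^2-2\sigma\sin^2\alpha$, and $W$ is entire. The bracket in Eq. (17) vanishes only at $s^2=(2\pi n\pm\gamma)^2$ with $n\ge1$. The smallest of these values is $\gamma^2+4\pi(\pi-\gamma)$. Hence $V$ is holomorphic in the $\sigma$-plane cut along $(-\infty,-2\pi(\pi-\gamma)]$. By Eq. (29), it is unbounded at the tip of the cut. Thus, for all $\zeta$ and all $\gamma<\pi$,

$$\text{the series (3) has radius of convergence exactly }2\pi(\pi-\gamma)\text{ in }\sigma.\tag{31}$$

For causal separations, $|\sigma|<2\pi(\pi-\gamma)$ is equivalent to $\eta<2\pi-\gamma$. The Hadamard series therefore converges on the whole of $\mathcal N$, and it diverges beyond the first light-crossing.

#### 3. Kerr and other analytic spacetimes

Let $X$ now be any four-dimensional analytic globally hyperbolic spacetime, for example the Kerr exterior, and let $D$ be a normal diamond. Define

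$$F(x,\omega)\equiv\sum_{n\geq0}\nu_n\,(-\omega/2)^n,$$

which converges for $|\omega|<\varepsilon_0$. Eq. (5) with $j=2$ shows that $\partial_\omega F=4\pi^2E$ for small $\omega>0$.

By the Lemma, $E$ is analytic for $\omega>0$. It is invariant under rotations of $z$, so it is analytic in $(x,|z|^2)$, including at $z=0$. Integrating in $\omega$ extends $F$ analytically to a neighbourhood of the compact set $\{x\in D,\ 0\le\omega\le-2\sigma\}$.

By the Lemma with $j=0$, the tail $V$ is analytic inside the cone and equals $F(x,-2\sigma)$ for $-2\sigma<\varepsilon_0$. Every timelike geodesic from $x'$ starts in that region, so the equality holds throughout $D$. Consequently,

$$f(\tau)\equiv F(x,-2\sigma\tau)=\sum_{n\geq0}\nu_n\sigma^n\tau^n$$

continues to a bounded holomorphic function on a neighbourhood of $[0,1]$, uniformly for $x\in D$, and $f(1)=V$.

We reach $\tau=1$ by the classical device of a conformal map. For $\beta>0$ put

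$$\kappa\equiv1-e^{-1/\beta},\qquad\rho_\beta\equiv\frac{1-e^{-1-1/\beta}}{\kappa}>1,\qquad\tau=-\beta\ln(1-\kappa Z).$$

This sends $Z=1$ to $\tau=1$. It sends the disc $|Z|\le\rho_\beta$ into the rectangle $-\beta\ln2\le\operatorname{Re}\tau\le1+\beta$, $|\operatorname{Im}\tau|\le\pi\beta/2$. For small enough $\beta$, the function $f$ is holomorphic and bounded there.

The Taylor coefficients of $[-\ln(1-Z)]^n$ are $n!\left[{k\atop n}\right]/k!$, where $\left[{k\atop n}\right]$ are the unsigned Stirling numbers of the first kind. Cauchy's estimate in $Z$ therefore gives

$$\boxed{\,V=\sum_{k=0}^N\frac{\kappa^k}{k!}\sum_{n=0}^k\left[{k\atop n}\right]n!\,\beta^n\,\nu_n\sigma^n+\mathcal O(\rho_\beta^{-N}),\,}\tag{32}$$

uniformly on $D$, for every sufficiently small $\beta$. This holds whether or not the series (3) itself converges on $D$.

## IV. Discussion

We have extended the CID calculation of the Hadamard tail from PH to Schwarzschild, and replaced second-order convergence by proved geometric convergence. The three-dimensional evolution anticipated in Ref. [5] is not needed. The angular dependence is handled exactly, and what remains is the sequence (20) of regular $(1+1)$-dimensional problems. In PH no evolution is needed at all.

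The results have some limitations. We have proved that the width $\delta_D$ is positive, but we have not computed it in Schwarzschild, and the rate in Eq. (24) may be slow at late times. Eq. (22) involves cancellations that can cost about $0.77k$ decimal digits in $w_k$, so an implementation should use extended precision. We have not decided the conjecture of Ref. [11], which our series avoids.

The result for Kerr is weaker than that for Schwarzschild. It needs the $\nu_n$ to high order, for example from the transport equations of Ref. [18], and $\rho_\beta$ is close to one when $\beta$ is small. An analogue of Eq. (20) in Kerr remains to be found.

## Appendix A: Proof of the Lemma

Move $p_0$ slightly to the future, to $p_1$, so that $D_1=J^+(p')\cap J^-(p_1)$ is still normal. By global hyperbolicity, each point of $D_1$ is joined to $p'$ by a maximizing causal geodesic. Any causal geodesic from $p'$ to such a point stays in $D_1$, so it is the radial one. Hence $D_1$ is compact and star-shaped in normal coordinates, and $\sqrt{-2\sigma_X}$ is the maximal proper time from $p'$.

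**Convergence.** The bound below is the usual one for analytic metrics (see Refs. [3,4], and Ref. [19] for the heat kernel). We derive it because we need it on all of $D_1$.

Let $\|\cdot\|_b$ be the supremum over the complex $b$-neighbourhood of $D_1$, which is also star-shaped. For some $b_0\le1$, the operator $\tilde L\equiv U_0^{-1}LU_0$ has bounded holomorphic coefficients on the $b_0$-neighbourhood. Cauchy's estimates give

$$\|\tilde L\phi\|_{b-h}\le Ch^{-2}\|\phi\|_b,\qquad 0<h<b\le b_0.$$

Eq. (4) gives $\|U_k/U_0\|_b\le k^{-1}\|\tilde L(U_{k-1}/U_0)\|_b$. Applying both bounds $k$ times with $h=b_0/(2k)$, and using $k^k\le e^kk!$, we find

$$\|U_k/U_0\|_{b_0/2}\le\frac1{k!}\left(\frac{4Ck^2}{b_0^2}\right)^k\le\left(\frac{4Ce^2}{b_0^2}\right)^kk!.$$

So the series in Eq. (5) converges as stated, and it may be differentiated term by term.

**Identification with $E$.** The Hadamard coefficients of $L+\nabla_z^2$ are the $U_k$, since these solve the same transport equations. The transport equations are exactly the conditions for the sum in Eq. (5) to be a fundamental solution (Ch. 2 of Ref. [14]). Call this sum $\tilde E$, and extend it by zero outside $J^+(o)$, where $o\equiv(p',0)$.

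Let $\mathcal U$ be the open set obtained from $I^-(p_1)\times\mathbb R^j$ by removing the points of $J^+(o)$ with $\omega\ge\varepsilon_0$. On $J^+(o)$, $\sqrt\omega$ is the maximal proper time from $o$, so it cannot decrease along a future-directed causal curve. Thus $\mathcal U$ contains the causal past of each of its points and is globally hyperbolic. On $\mathcal U$, the difference $E-\tilde E$ solves the homogeneous equation and is supported in $J^+(o)$. It therefore vanishes (Theorem 3.1.1 of Ref. [14]).

**Analyticity.** We use the propagation of analytic singularities [20]. For a solution of a homogeneous wave equation with analytic coefficients, the analytic wave front set consists of null covectors and is invariant under the null geodesic flow.

Suppose $E$ were not analytic at a point $(p,z)$ inside the cone, with $p\in D_1$. Then it would be singular along a past-directed null geodesic from that point, for as long as the geodesic avoids $o$.

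If this geodesic reached $o$, its projection to $X$ would be a causal geodesic of length $|z|$ from $p'$ to $p$. That projection must be radial, which forces $\omega=0$, a contradiction. So the geodesic avoids $o$ and, by global hyperbolicity, leaves $J^+(o)$. But $E$ vanishes there, which is again a contradiction. This proves the Lemma.

## Appendix B: Geodesics of $\mathcal M_2$

For Schwarzschild, the uniqueness of geodesics in $\mathcal M_2$ was proved in Ref. [12]. We give a short argument for the causal geodesics that we need.

**Normality of diamonds.** This is the Lorentzian Hadamard-Cartan argument [21]. Let $\mathcal C$ be the set of future causal vectors at $p'$, including zero, in the domain of the exponential map. Null geodesics in two dimensions have no conjugate points, so by our assumption $\exp$ is nonsingular on $\mathcal C$. It maps the two null rays bijectively onto the boundary lines of $J^+(p')$, and timelike vectors into the interior.

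The map is also proper. Indeed, $\mathcal M_2$ is conformal to the Minkowski plane. Each causal geodesic therefore leaves any given diamond for good, and neighbouring geodesics have left it by a nearby parameter value.

A proper local diffeomorphism is a covering map, and the interior of $J^+(p')$ is simply connected. Hence $\exp:\mathcal C\to J^+(p')$ is bijective. The preimage of a diamond is compact and star-shaped, so $\exp$ is a diffeomorphism on a small star-shaped neighbourhood of it.

**Absence of conjugate points.** Along a unit-speed timelike geodesic, the Jacobi equation is

$$\ddot J=-\frac{\partial_y^2\ln a}{2a}\,J.$$

In PH it reads $\ddot J=0$. In Nariai, where $a=\operatorname{sech}^2y$, it reads $\ddot J=J$. In neither case does a nonzero solution have two zeros.

In Schwarzschild or Schwarzschild-de Sitter, put $\varrho\equiv1/r$. Then $a=\varrho^2-2M\varrho^3-\Lambda/3$ and $d\varrho/dy=-a$. The geodesic and Jacobi equations become

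$$\ddot\varrho+(1-3M\varrho)\,\varrho=0,\qquad\ddot J+(1-6M\varrho)\,J=0.$$

Since $1-3M\varrho>1-6M\varrho$, Sturm's comparison theorem would place a zero of $\varrho$ between any two zeros of a nonzero $J$. As $\varrho>0$, there are no conjugate points.

## Appendix C: Discretization error

Fix a point with $\eta>0$ and let $N\geq1$. All constants may depend on the point.

The Picard iterates for the $\Phi_j$ are the Taylor coefficients, in $-\lambda^2$, of the iterates for

$$g_\lambda=1-\frac14\int_0^u\!\!\int_0^vh\,g_\lambda\,d\bar v\,d\bar u,\qquad h\equiv aq+\lambda^2a.$$

Let $\tilde h$ be the degree-$n$ approximation to $h$. Since $a$ and $q$ are analytic, on the circle $|\lambda|=N$ we have

$$|h|,\,|\tilde h|\le B,\qquad|h-\tilde h|\le Be^{-bn},$$

with $B=CN^2$ and some $b>0$.

Put $Q\equiv Buv/4$. The $i$-th term of the Neumann series is at most $Q^i/(i!)^2$. Replacing $h$ by $\tilde h$ changes it by at most $i\,e^{-bn}Q^i/(i!)^2$. Since $i\le4^i$ and $\sum_i(4Q)^i/(i!)^2\le e^{4\sqrt Q}$, the error in $g_\lambda$ after $n$ iterations is at most

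$$\mathcal E\equiv e^{4\sqrt Q}\left(e^{-bn}+4^{-n}\right),\qquad\sqrt Q=\mathcal O(N).$$

By Cauchy's estimate, the error in $\Phi_j$ is at most $N^{-2j}\mathcal E$. For $j\le N$ we have $(2j)!\le(2N)^{2j}$, so the error in $\mu_j$ is at most $(2/\eta)^{2j}\mathcal E$.

The absolute values of the coefficients of $T_{2k}$ add up to at most $(1+\sqrt2)^{2k}$. The error in $w_k$ is therefore at most $2(1+\sqrt2)^{2k}$ times the largest error in $\mu_0,\dots,\mu_k$. This is also the loss of digits quoted in Sec. IV.

Finally, $\mathcal V_k$ and $\mathcal G_k$ grow at most polynomially in $k$. The total error is thus at most $e^{C'N}(e^{-bn}+4^{-n})$, which is $\mathcal O(e^{-N})$ once $n/N$ is large enough.

## References

[1] E. Poisson, A. Pound and I. Vega, Living Rev. Relativ. **14**, 7 (2011).

[2] R. H. Jonsson, D. Q. Aruquipa, M. Casals, A. Kempf and E. Martín-Martínez, Phys. Rev. D **101**, 125005 (2020).

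[3] J. Hadamard, *Lectures on Cauchy's Problem in Linear Partial Differential Equations* (Yale University Press, 1923).

[4] F. G. Friedlander, *The Wave Equation on a Curved Space-Time* (Cambridge University Press, 1975).

[5] D. Q. Aruquipa and M. Casals, arXiv:2205.13677.

[6] M. Casals, S. Dolan, A. C. Ottewill and B. Wardell, arXiv:0903.5319.

[7] D. Q. Aruquipa and M. Casals, arXiv:2603.07747.

[8] C. O'Toole, A. Ottewill and B. Wardell, Phys. Rev. D **103**, 124022 (2021).

[9] J. Balsells, N. Deppe and É. Flanagan, arXiv:2612.25644.

[10] M. Casals, B. C. Nolan, A. C. Ottewill and B. Wardell, arXiv:1910.02567.

[11] M. Casals and B. C. Nolan, arXiv:1606.03075.

[12] M. Casals and B. C. Nolan, arXiv:1509.03911.

[13] V. V. Kravchenko, L. J. Navarro and S. M. Torba, arXiv:1508.02738.

[14] C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (EMS, 2007).

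[15] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.

[16] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).

[17] M. Casals and B. C. Nolan, arXiv:1204.0407.

[18] A. C. Ottewill and B. Wardell, Phys. Rev. D **84**, 104039 (2011).

[19] S. Li, Y. Li and X. Tang, arXiv:2606.21909.

[20] L. Hörmander, Comm. Pure Appl. Math. **24**, 671 (1971).

[21] J. K. Beem, P. E. Ehrlich and K. L. Easley, *Global Lorentzian Geometry*, 2nd ed. (Dekker, 1996).
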